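\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Concavity of Normalized Generalized Br\'ezin--Gross--Witten Correlators and of Its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Yang--Zhang that the normalized generalized Br\'ezin--Gross--Witten correlators are strictly concave. The proof uses only the Lenard recursion of the KdV hierarchy and the string equation. Its starting point is a Wronskian formula for the first differences of the correlators. The same formula gives a short proof of the strict monotonicity conjectured by Guo--Norbury--Yang--Zagier and established by Yang--Zhang. The uniform large-genus asymptotic formula, which the earlier proof took as an input, becomes a by-product.
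\end{abstract}

\section{Introduction}
\subsection{Background}
The Br\'ezin--Gross--Witten (BGW) model \cite{BG80,GW80} is a unitary matrix integral arising in lattice gauge theory. Mironov--Morozov--Semenoff \cite{MMS96} placed it in a family with a parameter $N$, the generalized BGW model. For every $N$, the partition function is a KdV tau-function subject to Virasoro constraints \cite{MMS96,Alex18}. Closed formulas for its $n$-point functions can be found in \cite{BR19,DYZ21}.

The correlators also have a geometric meaning. For $N=0$ they are integrals of $\psi$-classes against Norbury's class $\Theta_{g,n}$ \cite{Nor23,CGG25}. For general $N$ they are polynomials in $-N^2$, whose coefficients are the spin intersection numbers $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^{\Omega,h}_g$ of Alexandrov--Norbury \cite{AN24}.

Guo--Norbury--Yang--Zagier \cite{GNYZ25} showed that the suitably normalized BGW correlators tend to $1/\pi$ uniformly as the genus grows. They conjectured that in each genus these numbers increase along a certain total order on partitions. Recently, Yang--Zhang \cite{YZ26} discovered that the normalized generalized BGW correlators are strictly concave, and they used this to settle the conjecture. For related balancing inequalities for tautological intersection numbers, proved by algebro-geometric methods, see Liu--Xu \cite{LX26} and the work of Schmitt cited there. Our purpose is to reprove the theorems of \cite{YZ26} by simpler means.

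\subsection{Main results and organization}
For a tuple $\bd=(d_1,\dots,d_n)$ of nonnegative integers with sum $s$, put
\begin{equation}\label{eq:intro-C}
C_h(\bd)=\frac{2^{2s+1}\prod_{i=1}^n(2d_i+1)!!}{(2s+n-1)!}\,
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^{\Omega,h}_{s+1-h}.
\end{equation}
The main theorem is the following.

\begin{theorem}[Yang--Zhang \cite{YZ26}]\label{thm:A}
Let $s\ge1$ and $0\le h\le s+1$. If $\bd$ has sum $s$, and $i\ne j$ are indices with $d_i,d_j>0$, then
\[
C_h(\bd+e_i-e_j)+C_h(\bd-e_i+e_j)<2C_h(\bd),
\]
where $e_1,\dots,e_n$ is the standard basis of $\mathbb Z^n$.
\end{theorem}

We also prove its two applications. The orders $\triangleright$ and $\prec$ in their statements are recalled in \S\ref{sec:partitions}.

\begin{theorem}[\cite{YZ26}]\label{thm:B}
Let $s\ge1$ and $0\le h\le s+1$. For positive partitions of $s$, the relation $\bd\triangleright\bd'$ implies $C_h(\bd)<C_h(\bd')$. In particular, $C_h(s)\le C_h(\bd)\le C_h(1^s)$ for every positive partition $\bd$ of $s$.
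\end{theorem}

\begin{theorem}[\cite{YZ26}; Conjecture 2 in \cite{GNYZ25}]\label{thm:C}
For positive partitions of the same size, the relation $\bd\prec\bd'$ implies $C_0(\bd)<C_0(\bd')$.
\end{theorem}

The proof of Theorem \ref{thm:A} in \cite{YZ26} computes the second differences of the correlators from the BKP two-point formula for a shifted tau-function. It passes through affine coordinates, the differential Fay identity, the bilinear identity and three products of wave functions. We need none of these. We start from the \emph{first} differences, whose $t_1$-derivatives are Wronskians (Lemma \ref{lem:wronskian}). This is a known property of the KdV hierarchy, and we prove it by a short induction. The sum of two such Wronskians can be integrated explicitly, and the string equation shows that the result is positive term by term. The positive expression that we reach is the one found in \cite{YZ26}; the simplification lies in its derivation.

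First differences also simplify the proof of Theorem \ref{thm:C}. We keep three ideas from \cite{YZ26}: an auxiliary partition, uniform bounds for $C_0$, and beta integrals. Since first differences are quadratic in the correlators, no cubic terms have to be estimated. The estimates telescope, and one elementary integral inequality covers partitions of equal and of different lengths. Moreover, we prove the bound $C_0<1/\pi$ directly, whereas \cite{YZ26} deduces it from a Painlev\'e recursion and the asymptotic theorem of \cite{GNYZ25}.

The paper is arranged as follows. In \S\ref{sec:prelim} we fix notation and state the two facts about the model that we use. Theorem \ref{thm:A} is proved in \S\ref{sec:concavity}, Theorem \ref{thm:B} in \S\ref{sec:schur}, and Theorem \ref{thm:C} in \S\ref{sec:monotone}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Integer partitions}\label{sec:partitions}
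As in \cite{YZ26}, a partition is a finite tuple $\bd=(d_1,\dots,d_l)$ of nonnegative integers, considered up to order. It is positive if it has no zero entry. We write
\[
l(\bd)=l,\qquad |\bd|=\sum_i d_i,\qquad \chi(\bd)=\sum_i(2d_i+1),
\]
and call $l(\bd)$ the length and $|\bd|$ the size. Commas denote concatenation, and $a^m$ inside a tuple stands for $m$ copies of $a$. Given a partition $\be$, a sum over $I\sqcup J$ runs over all ordered splittings of its index set into two possibly empty subsets, and $\be_I,\be_J$ are the resulting subpartitions.

Let $\bd$ and $\bd'$ be distinct positive partitions of the same size. We write $\bd\triangleright\bd'$ (dominance) if, for every $k$, the sum of the $k$ largest entries of $\bd$ is at least the corresponding sum for $\bd'$. We write $\bd\prec\bd'$ if $\bd$ is shorter than $\bd'$, or if the lengths agree and the increasing rearrangement of $\bd$ is lexicographically smaller than that of $\bd'$.

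A \emph{transfer} is a move $(a,b+1,\be)\mapsto(a+1,b,\be)$ with $0\le a<b$. By Muirhead's classical lemma \cite[Lemma 5.D.1]{MOA11}, if $\bd\triangleright\bd'$ and both are padded with zeros to a common length, then a finite sequence of transfers leads from $\bd$ to $\bd'$.

\subsection{Generalized BGW model and KdV hierarchy}
Let $F$ be the logarithm of the generalized BGW tau-function at $\hbar=1$. It is a formal power series in $\mathbf t=(t_1,t_3,t_5,\dots)$. Put $\nu=-N^2$ and
\[
\partial_k=\frac{\partial}{\partial t_{2k+1}},\qquad f'=\partial_0f,\qquad
\langle f\rangle_{\bd}=\partial_{d_1}\cdots\partial_{d_l}f\big|_{\mathbf t=0}.
\]
For nonempty $\bd$, the generalized BGW coefficient is $B(\bd)=\langle F\rangle_\bd$. In these terms, the normalized correlators \eqref{eq:intro-C} are
\begin{equation}\label{eq:def-C}
C_h(\bd)=\frac{2^{2|\bd|+1}}{(\chi(\bd)-1)!}\,[\nu^h]B(\bd),
\end{equation}
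see \cite{AN24} and \cite[\S3.1]{YZ26}. The reader may take \eqref{eq:def-C} as the definition. We also set
\[
F_{a,b}=\partial_a\partial_bF,\qquad r_k=F_{0,k}\quad(k\ge0),\qquad r_{-1}=1,\qquad v=r_0.
\]

We use two standard facts \cite{MMS96,Alex18}. The first is that $e^F$ is a KdV tau-function, so that the $r_k$ obey the \emph{Lenard recursion} (see \cite[\S\S1--2]{BDY16}, where the times are rescaled by $(2k+1)!!$):
\begin{equation}\label{eq:lenard}
r_{k+1}'=\cL r_k\quad(k\ge-1),\qquad \cL f:=\tfrac14f'''+2vf'+v'f.
\end{equation}
The second is the lowest Virasoro constraint, which we call the \emph{string equation}:
\begin{equation}\label{eq:string}
F'=\sum_{k\ge0}(2k+1)t_{2k+1}\partial_kF+\frac18+\frac\nu2.
\end{equation}
Equivalently, $B(0)=\frac18+\frac\nu2$ and $B(0,\bd)=\chi(\bd)B(\bd)$ for nonempty $\bd$. In particular, $C_h(0,\bd)=C_h(\bd)$.

We say that a series $f$ has \emph{weight} $w$ if
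\begin{equation}\label{eq:weight}
\langle f'\rangle_\be=\big(w+\chi(\be)\big)\langle f\rangle_\be
\end{equation}
for every partition $\be$, including the empty one. By the string equation, $\partial_kF$ has weight $2k+1$. The operator $\partial_k$ raises weights by $2k+1$, and weights add under multiplication by the Leibniz rule. Thus $r_k$ has weight $2k+2$ for all $k\ge-1$. By \eqref{eq:weight}, \emph{a series $f$ of positive weight with $f'=0$ is zero}.

\section{Concavity of the generalized BGW correlators}\label{sec:concavity}
In this section, we deduce Theorem \ref{thm:A} from \eqref{eq:lenard} and \eqref{eq:string}.

\subsection{Positivity of the generalized BGW coefficients}
Call a polynomial in $\nu$ \emph{full of degree $k$} if it has degree $k$ and all its $k+1$ coefficients are positive. Sums and products of full polynomials are full.

\begin{lemma}\label{lem:full}
For every nonempty $\bd$, the coefficient $B(\bd)$ is full of degree $|\bd|+1$.
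\end{lemma}
\begin{proof}
We use induction on the size. In size zero, $B(0^n)=(n-1)!\,(\frac18+\frac\nu2)$. Let $\bd=(k+1,\be)$ with $k\ge0$. Applying $\langle\,\cdot\,\rangle_\be$ to \eqref{eq:lenard} gives
\begin{equation}\label{eq:lenard-B}
\begin{split}
B(0^2,k+1,\be)=\tfrac14B(0^4,k,\be)+\sum_{I\sqcup J}\big(&2B(0^2,\be_I)B(0^2,k,\be_J)\\
&+B(0^3,\be_I)B(0,k,\be_J)\big).
\end{split}
\end{equation}
The left side is a positive multiple of $B(\bd)$. By induction, the first term on the right is full of degree $|\bd|$, and each product is full of degree $|\bd|+1$.
\end{proof}

\subsection{Computation of the first and second differences}
Write $W(f,g)=fg'-f'g$. The next identity can be obtained by differentiating the KdV two-point formula of \cite{BDY16,DYZ21}. We give a direct proof, so that formula is not needed.

\begin{lemma}\label{lem:wronskian}
For all $a,b\ge0$, we have
\begin{equation}\label{eq:wronskian}
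(F_{a+1,b}-F_{a,b+1})'=W(r_a,r_b).
\end{equation}
\end{lemma}
\begin{proof}
Put $f*g=fg'+2f'g$, so that $\cL f=\frac14f'''+f*v$. For any $f$ and $g$,
\begin{equation}\label{eq:leibniz}
W(f,g)'=f*g'-g*f',\qquad \cL W(f,g)=f*\cL g-g*\cL f.
\end{equation}
Both sides of the first identity equal $fg''-f''g$. Both sides of the second equal
\[
\tfrac14(fg''''+2f'g'''-2f'''g'-f''''g)+2v(fg''-f''g)+v'(fg'-f'g).
\]
Since $\partial_kv=r_k'$, differentiating \eqref{eq:lenard} gives
\[
(\partial_kr_{b+1})'=\cL\partial_kr_b+r_b*r_k'\qquad(k\ge0,\ b\ge-1).
\]

Fix $a\ge0$, and let $E_b=\partial_{a+1}r_b-\partial_ar_{b+1}-W(r_a,r_b)$ for $b\ge-1$. The lemma asserts that $E_b=0$. We have $E_{-1}=-\partial_av+r_a'=0$, and the formulas above give
\begin{align*}
E_{b+1}'&=\big(\cL\partial_{a+1}r_b+r_b*r_{a+1}'\big)-\big(\cL\partial_ar_{b+1}+r_{b+1}*r_a'\big)\\
&\qquad-\big(r_a*r_{b+1}'-r_{b+1}*r_a'\big)\\
&=\cL(\partial_{a+1}r_b-\partial_ar_{b+1})-(r_a*\cL r_b-r_b*\cL r_a)=\cL E_b.
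\end{align*}
As $E_{b+1}$ has weight $2a+2b+7>0$, the vanishing of $E_b$ implies that of $E_{b+1}$.
\end{proof}

For $k\ge0$, put $P_k=\frac14r_k''+2vr_k-r_{k+1}$. This series has weight $2k+4$, and the Lenard recursion says that
\begin{equation}\label{eq:P}
P_k'=v'r_k.
\end{equation}

\begin{lemma}\label{lem:second}
For all $a,b\ge0$, we have
\begin{equation}\label{eq:second}
2F_{a+1,b+1}-F_{a,b+2}-F_{a+2,b}=\tfrac14(r_a''r_b-2r_a'r_b'+r_ar_b'')+r_aP_b+r_bP_a.
\end{equation}
\end{lemma}
\begin{proof}
Both sides have weight $2a+2b+6$, so it is enough to compare their derivatives. By Lemma \ref{lem:wronskian}, the derivative of the left side is $W(r_a,r_{b+1})+W(r_b,r_{a+1})$. Substituting $r_{b+1}=\frac14r_b''+2vr_b-P_b$ and using \eqref{eq:P}, we get
\begin{align*}
W(r_a,r_{b+1})&=\tfrac14W(r_a,r_b'')+2vW(r_a,r_b)+2v'r_ar_b-r_aP_b'+r_a'P_b\\
&=\tfrac14W(r_a,r_b'')+2vW(r_a,r_b)+(r_aP_b)'.
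\end{align*}
Add the same formula with $a$ and $b$ exchanged. The middle terms cancel, and $W(r_a,r_b'')+W(r_b,r_a'')=(r_a''r_b-2r_a'r_b'+r_ar_b'')'$.
\end{proof}

\subsection{Proof of the concavity}

\begin{theorem}[=Theorem \ref{thm:A}]\label{thm:concave}
Let $a,b\ge0$, let $\be$ be a partition, and put $s=a+b+2+|\be|$. For $0\le h\le s+1$, we have
\[
C_h(a,b+2,\be)+C_h(a+2,b,\be)<2C_h(a+1,b+1,\be).
\]
\end{theorem}
\begin{proof}
The three partitions have the same normalizing factor in \eqref{eq:def-C}. It therefore suffices to show that
\[
D=2B(a+1,b+1,\be)-B(a,b+2,\be)-B(a+2,b,\be)
\]
is full of degree $s+1$. Apply $\langle\,\cdot\,\rangle_\be$ to \eqref{eq:second} and expand by the Leibniz rule. For a splitting $I\sqcup J$, put $w_1=2a+2+\chi(\be_I)$ and $w_2=2b+2+\chi(\be_J)$. By \eqref{eq:weight}, the expression $r_a''r_b-2r_a'r_b'+r_ar_b''$ contributes $\langle r_a\rangle_{\be_I}\langle r_b\rangle_{\be_J}$ times
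\[
w_1(w_1+1)-2w_1w_2+w_2(w_2+1)=(w_1-w_2)^2+w_1+w_2>0.
\]
Using \eqref{eq:weight} and \eqref{eq:P} for the other two terms, we obtain
\begin{align*}
D=\sum_{I\sqcup J}\bigg(&\frac{(w_1-w_2)^2+w_1+w_2}{4}\,\langle r_a\rangle_{\be_I}\langle r_b\rangle_{\be_J}\\
&+\frac{\langle r_a\rangle_{\be_I}\langle v'r_b\rangle_{\be_J}}{w_2+2}
+\frac{\langle v'r_a\rangle_{\be_I}\langle r_b\rangle_{\be_J}}{w_1+2}\bigg).
\end{align*}
For any partition $\bc$, Lemma \ref{lem:full} shows that $\langle r_k\rangle_\bc=B(0,k,\bc)$ is full of degree $k+|\bc|+1$. By the Leibniz rule, it also shows that $\langle v'r_k\rangle_\bc$ is full of degree $k+|\bc|+2$. Hence the three terms of each summand are full of degrees $s$, $s+1$ and $s+1$, and $D$ is full of degree $s+1$.
\end{proof}

\section{Strict Schur-concavity and bounds}\label{sec:schur}
In this section, we pass from concavity to Schur-concavity in the standard way, as is done in \cite{YZ26}.

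\begin{theorem}[=Theorem \ref{thm:B}]\label{thm:schur}
Let $s\ge1$ and $0\le h\le s+1$. On partitions of size $s$, every transfer strictly increases $C_h$. Consequently, for positive partitions of $s$, the relation $\bd\triangleright\bd'$ implies $C_h(\bd)<C_h(\bd')$, and we always have $C_h(s)\le C_h(\bd)\le C_h(1^s)$.
\end{theorem}
\begin{proof}
Consider a transfer $(a,b+1,\be)\mapsto(a+1,b,\be)$. By Theorem \ref{thm:concave}, the numbers
\[
\delta_k=C_h(k+1,a+b-k,\be)-C_h(k,a+b+1-k,\be),\qquad 0\le k\le a+b,
\]
are strictly decreasing. Since $a<b$ and $C_h$ is symmetric, we have $\delta_a>\delta_b=-\delta_a$. Thus $\delta_a>0$. Zero entries do not affect $C_h$, so Muirhead's lemma gives the second assertion. Finally, $(s)$ and $(1^s)$ are the largest and smallest partitions in the dominance order.
\end{proof}

\section{Strict monotonicity of ordinary BGW correlators}\label{sec:monotone}
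From now on $N=0$, and we abbreviate $C_0$ to $C$. By Lemma \ref{lem:full}, all values of $C$ are positive. Our goal is the following.

\begin{theorem}[=Theorem \ref{thm:C}]\label{thm:monotone}
If $\bd\prec\bd'$ are positive partitions of the same size, then $C(\bd)<C(\bd')$.
\end{theorem}

\subsection{Reduction to one inequality}
We first reduce the theorem to the next proposition, which is proved in \S\ref{sec:key}.

\begin{proposition}\label{prop:key}
Let $a,n\ge0$, and let $\eta=(\eta_1,\dots,\eta_{n+1})$ have all entries at least $a+2$. Put $b=a+\sum_i(\eta_i-a-1)$. Then, for every partition $\bc$,
\[
C(\bc,a,\eta)<C\big(\bc,(a+1)^{n+1},b\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Pad $\bd$ with zeros to the length of $\bd'$, and arrange both increasingly. At the first position where they differ, the entry $a$ of $\bd$ is the smaller one. Thus $\bd=(\bc,a,\eta)$ and $\bd'=(\bc,\eta')$, where all entries of $\eta'$ are at least $a+1$. Put $k=l(\eta)$. Comparing sizes gives $|\eta|>k(a+1)$, and in particular $k\ge1$.

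If $\eta$ has an entry at most $a$, it also has an entry at least $a+2$, and we make a transfer between the two. After finitely many such steps all entries of $\eta$ are at least $a+1$, and not all are equal to $a+1$. In $\eta'$, we move units to the largest entry until $\eta'=((a+1)^k,b)$ for some $b$; these moves are inverses of transfers. By Theorem \ref{thm:schur}, these changes do not decrease $C(\bd)$ and do not increase $C(\bd')$.

Finally, absorb into $\bc$ the entries of $\eta$ that equal $a+1$, together with the same number of entries $a+1$ of $\eta'$. The two partitions now have the form in Proposition \ref{prop:key}.
\end{proof}

\subsection{First differences and uniform bounds}
For $a,b\ge0$ and a partition $\be$, put
\[
\delta(a,b;\be)=C(a+1,b,\be)-C(a,b+1,\be),\qquad X=\chi(a+1,b,\be).
\]
For a splitting $I\sqcup J$, put $p=\chi(a,\be_I)$ and $q=\chi(b,\be_J)$, so that $p+q=X-2$. Applying $\langle\,\cdot\,\rangle_\be$ to \eqref{eq:wronskian} and using \eqref{eq:weight} gives
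\[
B(0,a+1,b,\be)-B(0,a,b+1,\be)=\sum_{I\sqcup J}(q-p)B(0,a,\be_I)B(0,b,\be_J).
\]
Since $B(0,\bd)=2^{-2|\bd|-1}\chi(\bd)!\,C(\bd)$, this reads
\begin{equation}\label{eq:delta}
\delta(a,b;\be)=\sum_{I\sqcup J}\frac{2(q-p)\,p!\,q!}{X!}\,C(a,\be_I)\,C(b,\be_J).
\end{equation}

\begin{lemma}\label{lem:bounds}
For every nonempty $\bd$, we have $\frac14\le C(\bd)<\frac1\pi$. If $|\bd|\ge1$, then $C(\bd)\ge\frac9{32}$.
\end{lemma}
\begin{proof}
Dropping the sum in \eqref{eq:lenard-B} gives $B(0^2,k+1,\be)>\frac14B(0^4,k,\be)$, that is,
\begin{equation}\label{eq:increasing}
C(k+1,\be)>C(k,\be).
\end{equation}
For empty $\be$, equation \eqref{eq:lenard-B} itself becomes
\begin{equation}\label{eq:one-point}
C(k+1)=\frac{(2k+3)^2}{(2k+2)(2k+4)}\,C(k).
\end{equation}
As $C(0)=\frac14$, we get $C(1)=\frac9{32}$, and $C(k)\to\frac1\pi$ by Wallis' product. The lower bounds follow from \eqref{eq:increasing}, since zero entries do not affect $C$.

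We prove the upper bound by induction on the length, the case of length one being now clear. Assume it for lengths at most $l$, and fix $\bd$ of length $l$. If $l(\be)=l-1$, then \eqref{eq:delta} and the inequality $|q-p|\,p!\,q!\le(X-1)!$ give $|\delta(a,b;\be)|\le2^l/X$. Moving the units of $\bd$ one at a time to the first entry, we find
\[
\big|C(k,\bd)-C(k+|\bd|,0^l)\big|\le\frac{2^l|\bd|}{\chi(k,\bd)}.
\]
Hence $C(k,\bd)\to\frac1\pi$ as $k\to\infty$. By \eqref{eq:increasing}, $C(k,\bd)<\frac1\pi$ for every $k$.
\end{proof}

\begin{remark}
By \eqref{eq:one-point}, we have $\pi C(g-1)=\prod_{j\ge g}\big(1-(2j+1)^{-2}\big)\ge1-\frac1{4g}$. So Theorem \ref{thm:schur} and Lemma \ref{lem:bounds} give $0<\frac1\pi-C(\bd)\le\frac1{4\pi g}$ whenever $|\bd|=g-1$. This reproves the uniform asymptotic formula \cite[Theorem 1]{GNYZ25}.
\end{remark}

To estimate \eqref{eq:delta}, we put
\[
\Pi_\be(y)=\prod_{k\in\be}(1+y^{2k+1}),\qquad \dd\mu=\frac{2\dd y}{(1+y)^{X+2}},
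\]
where the product runs over the entries of $\be$ with multiplicity.

\begin{lemma}\label{lem:estimates}
For all $a,b\ge0$, we have
\begin{equation}\label{eq:upper}
\delta(a,b;\be)\le\frac19\int_0^1\big(\Pi_{(a,\be)}-\Pi_{(a+1,\be)}\big)\dd\mu.
\end{equation}
If $b\ge1$, we also have
\begin{equation}\label{eq:lower}
\delta(a,b;\be)\ge\int_0^1\Big(\frac9{128}y^{2a+1}-\frac19y^{2b+1}\Big)(1-y^2)\,\Pi_\be\dd\mu.
\end{equation}
\end{lemma}
\begin{proof}
Recall the beta integral
\begin{equation}\label{eq:beta}
\int_0^\infty\frac{y^i\dd y}{(1+y)^{i+j+2}}=\frac{i!\,j!}{(i+j+1)!}\qquad(i,j\ge0).
\end{equation}
Together with the substitution $y\mapsto1/y$ on $[1,\infty)$, it gives
\[
\frac{2(q-p)\,p!\,q!}{X!}=2\int_0^\infty\frac{y^p(1-y)}{(1+y)^{X+1}}\dd y=\int_0^1(y^p-y^q)(1-y^2)\dd\mu.
\]
Insert this into \eqref{eq:delta}. By Lemma \ref{lem:bounds}, each product $C(a,\be_I)C(b,\be_J)$ lies between $0$ and $\frac19$, and it is at least $\frac9{128}$ if $b\ge1$. Both estimates now follow from
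\[
\sum_{I\sqcup J}y^p=y^{2a+1}\Pi_\be,\qquad \sum_{I\sqcup J}y^q=y^{2b+1}\Pi_\be,
\]
and $y^{2a+1}(1-y^2)\Pi_\be=\Pi_{(a,\be)}-\Pi_{(a+1,\be)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}
We need one integral inequality.

\begin{lemma}\label{lem:integral}
Let $n,\alpha\ge1$ and $K\ge(n+1)(\alpha+4)$ be integers, and let $T$ be positive and nonincreasing on $[0,1]$. Put $\varphi(y)=1-y^2-2ny^2(1+y)^n$. Then
\[
\int_0^1T(y)\varphi(y)\dd\sigma\ge0,\qquad\text{where}\quad \dd\sigma=\frac{y^\alpha\dd y}{(1+y)^{\alpha+K+2}}.
\]
\end{lemma}
\begin{proof}
The function $\varphi$ decreases on $[0,\infty)$ and vanishes at some $y_0\in(0,1)$. Hence
\[
\int_0^1T\varphi\dd\sigma\ge T(y_0)\int_0^1\varphi\dd\sigma\ge T(y_0)\int_0^\infty\varphi\dd\sigma=T(y_0)\,(A-A_0-2nA_n),
\]
where $A=\int_0^\infty\dd\sigma$ and $A_j=\int_0^\infty y^2(1+y)^j\dd\sigma$. For $0\le j\le n$ we have $K-1-j\ge(n+1)(\alpha+3)$. Therefore \eqref{eq:beta} gives
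\[
\frac{A_0}{A}=\frac{(\alpha+1)(\alpha+2)}{K(K-1)}\le\frac1{(n+1)^2}
\]
and
\[
\frac{A_j}{A_{j-1}}=1+\frac{\alpha+3}{K-1-j}\le1+\frac1{n+1}\le\frac{j+2}{j+1}\qquad(1\le j\le n).
\]
Multiplying the latter inequalities yields $2A_n\le(n+2)A_0$. Thus $A_0+2nA_n\le(n+1)^2A_0\le A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Note that $b\ge a+n+1$. If $n=0$, the two partitions differ by one transfer, and Theorem \ref{thm:schur} applies. Let $n\ge1$ and put $\alpha=2a+1$. Following \cite{YZ26}, we compare both $\bd=(\bc,a,\eta)$ and $\bd'=(\bc,(a+1)^{n+1},b)$ with the auxiliary partition
\[
\bd''=\big(\bc,a,(a+1)^n,b+1\big).
\]
In every use of Lemma \ref{lem:estimates} below, $X$ has the same value $\chi(\bc)+\alpha+\chi(\eta)$.

To get from $\bd''$ to $\bd$, move units one at a time from the last entry to the $n$ entries before it. Apply \eqref{eq:upper} to each move. The right sides telescope, because each integrand is the decrease of the product $\Pi$ taken over all entries but the last. Thus
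\begin{align}
C(\bd)-C(\bd'')&\le\frac19\int_0^1(1+y^\alpha)\Big((1+y^{\alpha+2})^n-\Pi_{(\eta_1,\dots,\eta_n)}\Big)\Pi_\bc\dd\mu\notag\\
&\le\frac n9\int_0^1y^{\alpha+2}(1+y)^n\,\Pi_\bc\dd\mu.\label{eq:loss}
\end{align}
Here we used $\Pi_{(\eta_1,\dots,\eta_n)}\ge1$, the inequality $(1+z)^n-1\le nz(1+z)^{n-1}$ for $z\ge0$, and $y^{\alpha+2}\le y^\alpha\le y$.

On the other hand, $C(\bd')-C(\bd'')=\delta(a,b;(\bc,(a+1)^n))$. Since $b\ge a+2$ and $y^2(1-y^2)\le\frac14$, we have $y^{2b+1}(1-y^2)\le\frac14y^{\alpha+2}$ on $[0,1]$. Also $1\le(1+y^{\alpha+2})^n\le(1+y)^n$ there. So \eqref{eq:lower} gives
\begin{equation}\label{eq:gain}
C(\bd')-C(\bd'')\ge\int_0^1\Big(\frac9{128}(1-y^2)-\frac1{36}y^2(1+y)^n\Big)y^\alpha\,\Pi_\bc\dd\mu.
\end{equation}

Subtract \eqref{eq:loss} from \eqref{eq:gain}. Since $\frac n9+\frac1{36}\le\frac{5n}{36}<\frac9{128}\cdot2n$, we obtain
\[
C(\bd')-C(\bd)>\frac9{128}\int_0^1\varphi(y)\,y^\alpha\,\Pi_\bc\dd\mu=\frac9{64}\int_0^1T\varphi\dd\sigma
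\]
in the notation of Lemma \ref{lem:integral}, with
\[
K=\chi(\eta)\ge(n+1)(\alpha+4),\qquad T(y)=\prod_{k\in\bc}\frac{1+y^{2k+1}}{(1+y)^{2k+1}}.
\]
Each factor of $T$ is positive and has derivative $(2k+1)(y^{2k}-1)(1+y)^{-2k-2}\le0$ on $[0,1]$. Lemma \ref{lem:integral} therefore gives $C(\bd')>C(\bd)$.
\end{proof}

\end{document}
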